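\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks

\begin{document}
\title{Sparse Combinatorial Group Testing:\\ Sharp Limits for Average Energy and Test Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combinatorial group testing asks for $t$ pooled tests that identify any set of at most $d$ defectives among $n$ items. Inan, Kairouz and \"Ozg\"ur studied how $t$ grows when each item may join only a few tests, or each test may hold only $\rho$ items. Their motivation was random access for devices with little energy.

We determine the optimal disjunct matrix asymptotically, including the leading constant, under a constraint on the size of the tests or on the average number of tests per item. The number of defectives and the noise level may grow with $n$. For tests of size $\rho$ we require only $n/(\rho d^3)\to\infty$. For example, when $\rho=n^\alpha$ and there is no noise, the optimum is $(1+o(1))(ld+1)n^{1-\alpha}$ with $l=\lceil\alpha/(1-\alpha)\rceil$. We also find the optimum throughout the windows in which one step of this staircase passes to the next. Under an average constraint, it is asymptotically optimal to mix two column weights that differ by $d$. The lower bounds come from a non-asymptotic LYM-type inequality for disjunct matrices with unequal column weights, which is attained by Steiner systems. The answer for equal column weights depends on Erd\H{o}s's matching problem, but our formulas do not.
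\end{abstract}

\section{Introduction}

Group testing identifies a small set of defective items by testing pools of items. A test is positive exactly when its pool contains a defective. The subject began with Dorfman's work on blood screening \cite{dorfman}, and its non-adaptive combinatorial form goes back to Kautz and Singleton \cite{ks}. In this form the tests are fixed in advance and must succeed for every set of at most $d$ defectives among $n$ items. When $n$ is large compared with $d$, the best number of tests $t$ lies between $\Omega(d^2\log n/\log d)$ \cite{dr,furedi} and $O(d^2\log n)$ \cite{pr}.

The designs that achieve a logarithmic number of tests use large pools and test every item many times. Inan, Kairouz and \"Ozg\"ur \cite{iko} asked what happens when either resource is scarce. In their application, items are devices and tests are time slots, so the number of tests that contain an item is the energy of a transmission. They showed that $t$ then grows as a power of $n$. They left open a gap between their bounds for sparse columns, and the explicit construction of optimal designs for small pools. Their lower bound for pools of size at most $\rho$ is $t\ge(d+1)n/\rho$, and it was shown to be exact only for pools of size $\sqrt n$ and for the very small pools where individual testing is optimal.

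Both resources are tied to one quantity, the total number of ones in the test matrix. This number is $n$ times the average energy, and it is at most $t\rho$. We determine its minimum. Let $\nu$ be the noise parameter, write $(x)_k=x(x-1)\cdots(x-k+1)$, and put
\begin{equation}\label{eq:defs}
w_l=ld+\nu+1,\qquad N_l(t)=\frac{\binom{t}{l+1}}{\binom{w_l}{l+1}}=\frac{(t)_{l+1}}{(w_l)_{l+1}} .
\end{equation}
Our main inequality (Theorem~\ref{thm:lym}) implies that whenever $t\ge7dw_{l+1}$, the average column weight $\bar w$ of a $t\times n$ $(d,\nu)$-disjunct matrix satisfies
\begin{equation}\label{eq:line}
\bar w\ \ge\ w_{l+1}-d\,\frac{N_l(t)}{n}.
\end{equation}
We then show that these lines describe the true trade-off between energy and number of tests (Theorem~\ref{thm:avg}). In particular, for fixed $l\ge1$ and $0<x\le1$, an average budget of $w_{l+1}-xd$ tests per item requires
\[
t=(1+o(1))\bigl(x\,(w_l)_{l+1}\,n\bigr)^{1/(l+1)} .
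\]

For pools of size at most $\rho$, let $q=n/\rho$ and suppose that $q^l<n\le q^{l+1}$. Theorem~\ref{thm:rows} gives $t=(1+o(1))\,\omega q$ for an explicit $\omega$. For $l\ge2$ this number lies between $w_{l-1}$ and $w_l$, and it is asymptotic to $w_l$ unless $n=O(q^l)$. Thus the bound $(d+1)n/\rho$ can be too small by an arbitrarily large factor. When $n=O(q^l)$, the optimum is attained by a new design in which light and heavy columns share the same tests.

These results concern the sparse regime. They do not narrow the factor $\log d$ in the classical bounds quoted above.

\subsection{Comparison with Prior Work}

Table~\ref{tab} compares our results with those of \cite{iko}. Sparse designs with a small probability of error are studied in \cite{ggjz}; we consider only zero error.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & This paper & Lower bound in \cite{iko} & Upper bound in \cite{iko}\\
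\hline
Row weight $n^\alpha$, $l=\lceil\frac{\alpha}{1-\alpha}\rceil$ & $(1+o(1))(ld+1)n^{1-\alpha}$ & $(d+1)n^{1-\alpha}$ & $O_\alpha(dn^{1-\alpha})$\\
\hline
Average weight $w_{l+1}-xd$ & $(1+o(1))(x(w_l)_{l+1}n)^{\frac1{l+1}}$ & not considered & not considered\\
\hline
Maximum weight $ld+1$ & the case $x=1$ above & $\Omega_l(d^{\frac2{l+1}}n^{\frac1{l+1}})$ & $(ld+1)n^{\frac1{l+1}}$\\
\hline
\end{tabular}
\vspace{3pt}
\caption{Number of tests for $\nu=0$, $d=O(\mathrm{poly}(\log n))$, and fixed $\alpha$, $l$, $x$. For fixed $d$ and equal column weights, the last row is classical \cite{eff,ff}.}
\label{tab}
\end{table}

The closest earlier work is on cover-free families in which all sets have the same size. Following Erd\H{o}s, Frankl and F\"uredi \cite{eff}, Frankl and F\"uredi \cite{ff} proved the following. Fix $d$, $l$ and $w=ld+j$ with $1\le j\le d$. As $t\to\infty$, the largest $d$-disjunct matrix with $t$ rows and constant column weight $w$ has
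\begin{equation}\label{eq:ff}
(1+o(1))\frac{\binom t{l+1}}{\binom w{l+1}-m(w,l+1,j-1)}
\end{equation}
columns. Here $m(w,k,s)$ is the largest number of $k$-subsets of a $w$-set with no $s+1$ pairwise disjoint. Its value is the subject of Erd\H{o}s's matching conjecture \cite{erdos}. A recent paper \cite{blocks} treats constant weight $ld+1$ and identifies the extremal families with block designs. We make no claim of novelty for the constant-weight case. Our inequality allows unequal weights and noise, and it holds as soon as $t$ is a constant multiple of $d$ times the weight. It shows that for average weight the intermediate weights are not needed, so the matching numbers drop out.

Our proof uses the private subsets of \cite{eff,ff,furedi} and Lubell's random chain \cite{lubell}. It also averages over random disjoint sets, a standard device for bounding matching numbers; see \cite{frankl}. The additional step is a regrouping argument that keeps such a bound valid when some smaller subsets are private. Our constructions combine the Kautz--Singleton code with R\"odl's packings \cite{rodl} and with algebraic geometry codes \cite{tvz}. The latter were used for constant-weight codes in \cite{ez}.

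\subsection{Paper Organization}

Section~\ref{sec:prelim} gives the definitions and the standard constructions that we use. Section~\ref{sec:main} states and proves the results for sparse codewords and sparse tests. Section~\ref{sec:dec} treats encoding and decoding, and Section~\ref{sec:access} returns to random access. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d,n\ge2$ and $\nu\ge0$ are integers. We identify a column of a $t\times n$ binary matrix with its support, a subset of $[t]=\{1,\dots,t\}$, and write $y^+=\max\{y,0\}$.

Asymptotic statements refer to a sequence of parameter values, along which every parameter not declared fixed may vary. To prove such a statement it suffices to show that every subsequence has a further subsequence on which it holds. We may therefore assume that any given quantity either stays bounded or tends to infinity, and that a bounded integer is constant.

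\subsection{Non-adaptive Combinatorial Group Testing}

Rows of the test matrix are tests and columns are items.

\begin{definition}
A binary matrix is \emph{$(d,\nu)$-disjunct} if, for every column $A$, the union of any $d$ or fewer other columns misses at least $\nu+1$ elements of $A$. It is \emph{$d$-disjunct} if this holds with $\nu=0$.
\end{definition}

Such a matrix tolerates $e=\lfloor\nu/2\rfloor$ wrong outcomes: an item is defective if and only if at most $e$ of its tests are negative. Every column has weight at least $\nu+1=w_0$. Deleting columns, adding zero rows and taking block-diagonal sums all preserve disjunctness.

A subset of a column $A$ is \emph{private} if no other column contains it. The empty set is not private, $A$ itself is private, and a subset of $A$ that contains a private subset is private. We will use the following consequence of the definition:
\begin{equation}\label{eq:cover}
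\text{$d$ or fewer non-private subsets of $A$ cannot cover $|A|-\nu$ elements of $A$.}
\end{equation}

\subsection{Relevant Lower Bounds}

The following bound will settle the case of small pools.

\begin{proposition}[\cite{iko}]\label{prop:iko}
A $t\times n$ $(d,\nu)$-disjunct matrix with row weights at most $\rho$ has $t\ge\min\{(\nu+1)n,\ w_1n/\rho\}$.
\end{proposition}

We also need to compare consecutive numbers $N_a(t)$. For $a\ge1$ and $t\ge w_a$,
\[
\frac{N_a(t)}{N_{a-1}(t)}=\frac{t-a}{w_a}\prod_{i=0}^{a-1}\frac{w_{a-1}-i}{w_{a-1}-i+d-1}.
\]
If $a=1$, the product is at least $1/d$. If $a\ge2$, then $w_{a-1}-i\ge(a-1)(d-1)$, so the product is at least $(1-1/a)^a\ge1/4$. Hence
\begin{equation}\label{eq:ratio}
\frac{N_1(t)}{N_0(t)}\ge\frac{t-1}{dw_1},\qquad
\frac{t-a}{4w_a}\le\frac{N_a(t)}{N_{a-1}(t)}\le\frac t{w_a}\quad(a\ge2).
\end{equation}
Since $w_a-a\ge w_a/2$, we also have
\begin{equation}\label{eq:crude}
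N_a(t)\le\frac{t^{a+1}}{(w_a)_{a+1}}\le\Bigl(\frac{2t}{w_a}\Bigr)^{a+1}.
\end{equation}

\subsection{Disjunct Matrices via Codes and Packings}

All our constructions use the criterion of \cite{ks}, applied to each column separately. It follows from $w_a-ad=\nu+1$.

\begin{lemma}\label{lem:overlap}
Suppose that for every column $A$ there is an $a\ge0$ such that $|A|\ge w_a$ and $A$ shares at most $a$ rows with each other column. Then the matrix is $(d,\nu)$-disjunct.
\end{lemma}

A \emph{$(v,u,k)$-packing} is a family of $u$-subsets of a $v$-set, called blocks, such that each $k$-subset lies in at most one block. It has at most $\binom vk/\binom uk$ blocks, and each point lies in at most $\frac uv\binom vk/\binom uk$ of them. It is a \emph{Steiner system} $S(k,u,v)$ if each $k$-subset lies in exactly one block. By Lemma~\ref{lem:overlap}, a $(t,w_l,l+1)$-packing is $(d,\nu)$-disjunct. It has at most $N_l(t)$ blocks.

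The next two lemmas are standard. We derive the forms that we need in the Appendix.

\begin{lemma}\label{lem:pack}
Fix $k\ge1$. If $u\ge k$ and $v/u^2\to\infty$, there is a $(v,u,k)$-packing with $(1-o(1))\binom vk/\binom uk$ blocks.
\end{lemma}

\begin{lemma}\label{lem:code}
Let $Q$ be the square of a prime, and suppose that $Q/\min\{w_l,d^2\}\to\infty$ and $n\le Q^{l+1}$. Then there is a $(d,\nu)$-disjunct matrix with $n$ columns, all of weight $h=(1+o(1))w_l$, and $hQ$ rows, each of weight at most $\lceil n/Q\rceil$.
\end{lemma}

\section{Main Results}\label{sec:main}

We first minimize the total weight of the matrix. We then show how to spread that weight evenly over the rows.

\subsection{Sparse Codewords}

For $l\ge0$ and $t\ge w_l$, let
\[
\phi_l(w)=\frac{w_{l+1}-w}{d\,N_l(t)} .
\]
Let $\psi(w)=\phi_l(w)$ when $w_l\le w<w_{l+1}$. Substituting $d=1$ and $\nu=0$ would give $\psi(w)=1/\binom tw$, the weight in the LYM inequality for antichains.

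\begin{theorem}\label{thm:lym}
Let $M$ be a $t\times n$ $(d,\nu)$-disjunct matrix.
\begin{enumerate}
\item[(a)] The sum of $\psi(|A|)$ over the columns $A$ with $|A|\le t/(2d+1)$ is at most $1$.
\item[(b)] If $l\ge0$ and $t\ge7dw_{l+1}$, then
\begin{equation}\label{eq:main}
\sum_A\,(w_{l+1}-|A|)^+\le d\,N_l(t),
\end{equation}
where the sum is over all columns. For $l\ge1$, equality holds if and only if the columns form a Steiner system $S(l+1,w_l,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: disjoint events.} Order $[t]$ uniformly at random. Let $c(A)$ be the probability that some initial segment is a private subset of the column $A$. These events are disjoint for different columns, since otherwise the shorter of the two segments would lie in both columns. Hence
\begin{equation}\label{eq:sum}
\sum_Ac(A)\le1,
\end{equation}
and every term is positive because $A$ is a private subset of itself.

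Fix a column $A$ of weight $w$. Let $\pi_i$ be the fraction of its $i$-subsets that are private, and let $\theta_i=\binom wi/\binom ti$. The first $i$ elements of the ordering lie in $A$ with probability $\theta_i$. Given this, the probability that they form the shortest private initial segment is $\pi_i-\pi_{i-1}\ge0$. So $c(A)=\sum_i(\pi_i-\pi_{i-1})\theta_i$. As $\theta_i$ is non-increasing and $\pi_0=0$,
\begin{equation}\label{eq:c}
c(A)\ge\pi_l\theta_l+(\pi_{l+1}-\pi_l)\theta_{l+1}\qquad(0\le l<w).
\end{equation}

If $w<w_1$, then $w-\nu\le d$. By \eqref{eq:cover}, fewer than $w-\nu$ singletons of $A$ are non-private, so at least $\nu+1$ are private. Thus
\begin{equation}\label{eq:zero}
c(A)\ge\frac{\nu+1}t=\frac1{N_0(t)}\ge\phi_0(w)\qquad(w<w_1).
\end{equation}

\emph{Step 2: many private subsets.} Now let $w_l\le w<w_{l+1}$ with $l\ge1$. Write $k=l+1$ and $w=ld+j+\nu$, where $1\le j\le d$. Put
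\[
m=\begin{cases}d&\text{if }\nu\ge d-j,\\ \lfloor(d+j)/2\rfloor&\text{if }\nu<d-j,\end{cases}
\qquad\qquad\beta=\frac{m-j+1}m .
\]
In both cases $j\le m\le d$. We claim that
\begin{equation}\label{eq:key}
\pi_k\ge\beta-2d\,\pi_l .
\end{equation}

Take a uniformly random ordering of $A$. From consecutive positions form disjoint sets $K_a=P_a\cup\{x_a\}$ for $1\le a\le m$, where $|P_a|=l$. We check below that there is room for them. Let $E$ be the event that at least $j$ of the sets $K_a$ are non-private. We show that $\mathbb P(E)\le2d\pi_l$.

Suppose first that $\nu\ge d-j$. Then $km=ld+d\le w$. If $E$ occurs and no $P_a$ is private, take $j$ non-private sets $K_a$, and take $P_a$ for each of the other $d-j$ indices. These $d$ sets cover $ld+j=w-\nu$ elements, contrary to \eqref{eq:cover}. So $\mathbb P(E)\le d\pi_l$.

Suppose next that $\nu<d-j$. Let $s=m-j$ and $r=d-m-s$. The choice of $m$ gives $r\ge0$. From the positions that follow the $K_a$, form disjoint sets $R_1,\dots,R_s$ of size $l-1$ and $Q_1,\dots,Q_r$ of size $l$. In total we have used
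\[
km+(l-1)s+lr=ld+j=w-\nu
\]
elements. Let $Y_a$ be the fraction of indices $b\in[s]$ for which $R_b\cup\{x_a\}$ is private, with $Y_a=0$ if $s=0$. Define
\[
Z=\#\{a:P_a\text{ is private}\}+\#\{b:Q_b\text{ is private}\}+\sum_{a=1}^mY_a .
\]
Each of the sets $P_a$, $Q_b$ and $R_b\cup\{x_a\}$ is a uniformly random $l$-subset of $A$. Therefore
\[
\mathbb EZ\le(2m+r)\pi_l=(d+j)\pi_l\le2d\pi_l .
\]

Assume that $E$ occurs and $Z<1$. Then no $P_a$ or $Q_b$ is private. Choose $j$ non-private sets $K_a$, and let $I$ be the set of the other $s$ indices. For a uniformly random bijection $\sigma:I\to[s]$, the expected number of private sets $R_{\sigma(a)}\cup\{x_a\}$ is $\sum_{a\in I}Y_a<1$. So for some $\sigma$ none of them is private. Take the $j$ chosen sets $K_a$, the sets $P_a$ and $R_{\sigma(a)}\cup\{x_a\}$ for $a\in I$, and all the sets $Q_b$. These are $j+2s+r=d$ non-private sets that cover $w-\nu$ elements, contrary to \eqref{eq:cover}. Hence $E$ implies $Z\ge1$, and Markov's inequality gives $\mathbb P(E)\le2d\pi_l$.

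In both cases, outside $E$ at least $m-j+1$ of the $K_a$ are private. The expected number of private $K_a$ is $m\pi_k$. So $\pi_k\ge\beta(1-2d\pi_l)$, which gives \eqref{eq:key} because $\beta\le1$.

\emph{Step 3: proof of (a).} Keep the notation of Step 2 and assume $t\ge(2d+1)w$. Then
\[
\gamma:=\frac{\theta_l}{\theta_k}-1=\frac{t-l}{w-l}-1>2d .
\]
By \eqref{eq:c} and \eqref{eq:key},
\begin{equation}\label{eq:cb}
c(A)\ge\theta_k(\pi_k+\gamma\pi_l)\ge\theta_k\bigl(\beta+(\gamma-2d)\pi_l\bigr)\ge\beta\,\theta_k .
\end{equation}
We next check that
\begin{equation}\label{eq:beta}
\beta\binom wk\ge\frac{d-j+1}d\binom{w_l}k,\qquad\text{with strict inequality if }j>1.
\end{equation}
If $m=d$, this follows from $w=w_l+j-1$. If $\nu<d-j$, then $w_l\le kd$, and so
\[
\frac{\binom wk}{\binom{w_l}k}\ge\Bigl(1+\frac{j-1}{w_l}\Bigr)^k\ge1+\frac{k(j-1)}{w_l}\ge\frac{d+j-1}d .
\]
The second inequality is strict for $j>1$. Also $m\ge(d+j-1)/2$ gives $\beta\ge(d-j+1)/(d+j-1)$. Multiplying the two estimates proves \eqref{eq:beta}.

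Since $w_{l+1}-w=d-j+1$, inequalities \eqref{eq:cb} and \eqref{eq:beta} give $c(A)\ge\phi_l(w)$. Together with \eqref{eq:sum} and \eqref{eq:zero}, this proves (a). If $c(A)=\phi_l(w)$, then $j=1$ and $\pi_l=0$. In that case $\beta=1$, and \eqref{eq:key} gives $\pi_k=1$.

\emph{Step 4: proof of (b).} For $l=0$, use \eqref{eq:sum} and \eqref{eq:zero}. Let $l\ge1$ and $t\ge7dw_{l+1}$, so that Step 3 applies to all columns with weight in $[w_1,w_{l+1})$. By \eqref{eq:ratio}, we have $N_1(t)>2N_0(t)$. For $2\le a\le l$ we have
\[
\frac{N_a(t)}{N_{a-1}(t)}\ge\frac{7d-1}4>d+1 .
\]
If $w<w_a$, then $w_{a+1}-w\le(d+1)(w_a-w)$. Hence $\phi_{a-1}(w)>\phi_a(w)$ for $2\le a\le l$ and $w<w_a$. If $w_0\le w<w_1$, then $1/N_0(t)>2/N_1(t)\ge\phi_1(w)$. It follows from \eqref{eq:zero} and Step 3 that $c(A)>\phi_l(|A|)$ for every column with $|A|<w_l$. So $c(A)\ge\phi_l(|A|)$ whenever $|A|<w_{l+1}$, and \eqref{eq:sum} gives \eqref{eq:main}.

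Suppose that equality holds. Since every $c(A)$ is positive, no column has weight $w_{l+1}$ or more, and every column has $c(A)=\phi_l(|A|)$. Thus every column has weight $w_l$, and all its $(l+1)$-subsets are private. The columns form a $(t,w_l,l+1)$-packing with $N_l(t)$ blocks, which is a Steiner system. The converse is immediate.
\end{proof}

Dividing \eqref{eq:main} by $n$ gives \eqref{eq:line}. By Keevash's theorem \cite{keevash}, for any $d,\nu$ and $l\ge1$ the required Steiner systems exist for infinitely many $t$. Between consecutive Steiner systems we can approach \eqref{eq:line} by mixing two weights. The point is that the heavier columns need only a negligible share of the rows.

\begin{lemma}\label{lem:mix}
Fix $a\ge0$. Suppose that $\nu=O(d)$, $t/d^2\to\infty$ and $n=O(N_a(t))$. Then there is a $t\times n$ $(d,\nu)$-disjunct matrix in which $\min\{n,(1-o(1))N_a(t)\}$ columns have weight $w_a$ and the others have weight $w_{a+1}$.
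\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, $N_{a+1}(t)/N_a(t)\to\infty$. Let $\epsilon\to0$ so slowly that both $\epsilon t/d^2$ and $\epsilon^{a+2}N_{a+1}(t)/N_a(t)$ tend to infinity. On $\lfloor\epsilon t\rfloor$ rows, Lemma~\ref{lem:pack} gives a packing of $(a+2)$-sets with blocks of size $w_{a+1}$. It has $(1-o(1))\epsilon^{a+2}N_{a+1}(t)\ge n$ blocks. On the other rows it gives a packing of $(a+1)$-sets with $(1-o(1))N_a(t)$ blocks of size $w_a$. Take as many columns as possible from the second packing and the rest from the first.
\end{proof}

Let $w^*(n,t)$ be the least average column weight of a $t\times n$ $(d,\nu)$-disjunct matrix. If $n\le N_0(t)$, individual testing gives $w^*=\nu+1$. The next theorem treats larger $n$.

\begin{theorem}\label{thm:avg}
Suppose that $l\ge1$, $N_{l-1}(t)<n\le N_l(t)$, and
\[
\frac{t}{w_l\min\{w_l,d^2\}}\to\infty .
\]
Put $F=w_l-dN_{l-1}(t)/n$. Then $F\le w^*(n,t)\le F+o(w_l)$. In particular, $w^*(n,t)=(1+o(1))F$ if $l\ge2$ or if $d$ is bounded.
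\end{theorem}

\begin{proof}
Eventually $t\ge7dw_l$, so the lower bound is \eqref{eq:line} with $l-1$ in place of $l$. Note that $w_{l-1}<F<w_l$, which shows that the last assertion follows from the first. For the upper bound there are two cases.

Suppose that $w_l/d\to\infty$. Then $F=(1-o(1))w_l$. Let $q=t/w_l$. By Bertrand's postulate there is a square of a prime $Q\in[q/8,q/2]$. Define $l'$ by $l'+1=\lceil(l+1)(1+4/\log_2Q)\rceil$. Then $w_{l'}=(1+o(1))w_l$, and by \eqref{eq:crude},
\[
n\le(2q)^{l+1}\le(16Q)^{l+1}\le Q^{l'+1}.
\]
Lemma~\ref{lem:code} gives a matrix with column weight $(1+o(1))w_l$ and $(1+o(1))w_lQ\le t$ rows.

Suppose instead that $w_l=O(d)$. Then $l$ is constant, $\nu=O(d)$ and $t/d^2\to\infty$. If $n=O(N_{l-1}(t))$, Lemma~\ref{lem:mix} with $a=l-1$ gives average weight $F+o(d)$. If $n/N_{l-1}(t)\to\infty$, then $F=w_l-o(d)$, and we apply Lemma~\ref{lem:mix} with $a=l$. Since $n\le N_l(t)$, only $o(n)$ columns have weight $w_{l+1}$. The average weight is again at most $F+o(d)$.
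\end{proof}

We can also express the result in terms of the number of tests.

\begin{corollary}\label{cor:tests}
Fix $l\ge1$ and $0<x\le1$. Suppose that $\nu=O(d)$ and $n/d^{l+1}\to\infty$. The least number of rows of a $(d,\nu)$-disjunct matrix with $n$ columns and average column weight at most $w_{l+1}-xd$ is $(1+o(1))T$, where
\[
T=\bigl(x\,(w_l)_{l+1}\,n\bigr)^{1/(l+1)} .
\]
\end{corollary}

\begin{proof}
We have $T/d^2\to\infty$. Fix $0<\epsilon<1$. A matrix with at most $(1-\epsilon)T$ rows can be padded to $t=\lfloor(1-\epsilon)T\rfloor$ rows. Then \eqref{eq:line} gives $N_l(t)\ge xn$, while \eqref{eq:crude} gives $N_l(t)<xn$. For the upper bound, take $t=\lceil(1+\epsilon)T\rceil$. Lemma~\ref{lem:mix} with $a=l$ gives at least $xn$ columns of weight $w_l$, and the others have weight $w_{l+1}$.
\end{proof}

For $x=1$ all columns in this construction have weight $w_l$. So the corollary also gives the optimum under the constraint $w_{\max}\le ld+\nu+1$ considered in \cite{iko}.

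\subsection{Sparse Tests}

Let $t^*(n,\rho)$ be the least number of rows of a $(d,\nu)$-disjunct matrix with $n$ columns and row weights at most the integer $\rho$, where $1\le\rho<n$. Put $q=n/\rho$, and let $l\ge1$ be the least integer with $n\le q^{l+1}$. If $l=1$, let
\[
\omega=\min\{(\nu+1)\rho,\ w_1\}.
\]
If $l\ge2$, let $\omega=\max\{w_{l-1},\omega'\}$, where $\omega'$ is the positive root of
\begin{equation}\label{eq:omega}
\omega'+\frac{d\,q^l}{n\,(w_{l-1})_l}\,(\omega')^l=w_l .
\end{equation}
In this case $q^l<n$ and $w_{l-1}\le\omega<w_l\le2w_{l-1}$.

\begin{theorem}\label{thm:rows}
If $q/d^3\to\infty$, then $t^*(n,\rho)=(1+o(1))\,\omega\,n/\rho$.
\end{theorem}

The mixture in Lemma~\ref{lem:mix} does not help here, because it overloads the few rows that carry the heavy columns. We will instead spread those columns over all the rows while keeping them away from the private subsets of the light columns.

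\begin{proof}
\emph{Lower bound.} For $l=1$ this is Proposition~\ref{prop:iko}. Let $l\ge2$, and take a matrix with $t=\omega_0q$ rows of weight at most $\rho$. Counting ones gives $\bar w\le t\rho/n=\omega_0$. We may assume $\omega_0\le w_l$.

Suppose that $w_l=O(d)$, so that $l$ is constant. Since $\omega_0\ge\bar w\ge1$, we have $t\ge q\ge7dw_l$ eventually. By \eqref{eq:line} and \eqref{eq:crude},
\[
\omega_0\ge w_l-\frac{d\,(\omega_0q)^l}{n\,(w_{l-1})_l},
\]
and hence $\omega_0\ge\omega'$. Also $t=O(dq)$, so \eqref{eq:crude} gives $N_{l-2}(t)=O(dq^{l-1})$. Using \eqref{eq:line} again, together with $n>q^l$, we obtain $\omega_0\ge w_{l-1}-O(d^2/q)$. Thus $\omega_0\ge(1-o(1))\omega$.

Suppose instead that $w_l/d\to\infty$, and fix $0<\epsilon<1/2$. If $ld\le\epsilon w_l$, then $\omega_0\ge\nu+1\ge(1-\epsilon)w_l$. Otherwise $l\to\infty$. Put $a=\lfloor(1-\epsilon)l\rfloor$, so that $w_a\ge(1-\epsilon)w_l-d\ge w_l/4$. Pad the matrix to $t_0=\lfloor w_lq\rfloor\ge7dw_{a+1}$ rows. By \eqref{eq:crude}, eventually
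\[
N_a(t_0)\le(8q)^{a+1}\le q^l<n .
\]
Now \eqref{eq:line} gives $\omega_0\ge w_a\ge(1-\epsilon-o(1))w_l$. Since $\epsilon$ is arbitrary, the lower bound follows.

\emph{Achievability outside the windows.} By the prime number theorem there is a square of a prime $Q\ge q$ with $Q=(1+o(1))q$. Lemma~\ref{lem:code} gives
\[
t^*(n,\rho)\le(1+o(1))\,w_lq .
\]
Together with individual testing, this settles $l=1$. For $l\ge2$ it suffices whenever $\omega=(1+o(1))w_l$. This holds if $w_l/d\to\infty$. It also holds if $l$ is constant and $n/q^l\to\infty$, because then \eqref{eq:omega} and $(\omega')^l/(w_{l-1})_l\le4^l$ give $w_l-\omega'=o(d)$.

\emph{Achievability in the windows.} It remains to treat the case where $l\ge2$ is constant, $w_l=O(d)$ and $n=\Theta(q^l)$. Fix $\epsilon>0$ and put
\[
t=\lceil(1+\epsilon)\omega q\rceil,\qquad N=N_{l-1}(t).
\]
Then $t=\Theta(dq)$, $N=\Theta(n)$ and $t/d^4\to\infty$. Choose an integer $v$ with $v/d^2\to\infty$ and $v^2/t\to0$. Choose a prime $p\le t/v$ with $p=(1-o(1))t/v$, so that $p/v\to\infty$.

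Fix a set $V\subseteq\F_p$ of size $v$. The rows of our matrix are the $pv\le t$ points of $V\times\F_p$. By Lemma~\ref{lem:pack}, on $V$ there are a $(v,w_{l-1},l)$-packing $\mathcal P$ and a $(v,w_l,l+1)$-packing $\mathcal P'$ with
\[
|\mathcal P|=(1-o(1))N_{l-1}(v),\qquad|\mathcal P'|=(1-o(1))N_l(v).
\]
Divide the polynomials over $\F_p$ of degree less than $l$ into $p^{l-1}$ classes, where two polynomials are in the same class if they differ by a constant. We will declare some classes light and some other classes heavy. For each polynomial $f$ in a light class we take the columns
\[
\{(y,f(y)):y\in B\},\qquad B\in\mathcal P .
\]
For each $f$ in a heavy class we do the same with $B\in\mathcal P'$.

Columns from different polynomials share at most $l-1$ rows. Columns from the same polynomial share at most $l-1$ rows if it is light, and at most $l$ rows if it is heavy. By Lemma~\ref{lem:overlap}, the matrix is $(d,\nu)$-disjunct.

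A light class supplies $s=p|\mathcal P|$ columns and a heavy class supplies $s'=p|\mathcal P'|$. We have $p^{l-1}s=(1-o(1))N$, and $s'/s=\Theta(v/d)\to\infty$ by \eqref{eq:ratio}. Therefore
\[
s\le s'=O(nv/p^{l-1})=o(n),\qquad b_0:=\lceil n/s'\rceil=o(p^{l-1}).
\]
Use $a=\min\{p^{l-1}-b_0,\lfloor n/s\rfloor\}$ light classes and $b=\lceil(n-as)/s'\rceil\le b_0$ heavy classes. This gives at least $n$ columns, and
\[
as=\min\{n,N\}-o(n),\qquad bs'=n-as+o(n).
\]

Every row lies on the graph of exactly one polynomial of each class. By the bound on the number of blocks through a point of a packing, its weight is at most
\begin{align*}
\frac{a\,w_{l-1}N_{l-1}(v)+b\,w_lN_l(v)}v
&=(1+o(1))\frac{w_{l-1}\,as+w_l\,bs'}{pv}\\
&=(1+o(1))\,\frac nt\,\max\Bigl\{w_{l-1},\ w_l-\frac{dN}n\Bigr\}.
\end{align*}
Eventually $N=(t)_l/(w_{l-1})_l\ge(\omega'q)^l/(w_{l-1})_l$. By \eqref{eq:omega}, the maximum is then at most $\omega$. So every row has weight at most $(1+o(1))\rho/(1+\epsilon)\le\rho$. Deleting the surplus columns and letting $\epsilon\to0$ completes the proof.
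\end{proof}

The assumption $q/d^3\to\infty$ is used only for the last construction. Everywhere else $q/d^2\to\infty$ suffices.

For fixed $0<\alpha<1$ and $d=O(\mathrm{poly}(\log n))$, the theorem gives
\[
t^*(n,\lfloor n^\alpha\rfloor)=(1+o(1))(ld+\nu+1)\,n^{1-\alpha},\qquad l=\Bigl\lceil\frac\alpha{1-\alpha}\Bigr\rceil .
\]
In particular, the Kautz--Singleton codes used in \cite{iko} for $\alpha=l/(l+1)$ have the optimal leading constant for every $l$. When $q=n^{o(1)}$ and $q/d^3\to\infty$, the theorem gives
\[
t^*(n,\rho)=(1+o(1))\,q\Bigl(d\,\frac{\log n}{\log q}+\nu\Bigr).
\]

The first window shows how the steps are joined. For $d=2$, $\nu=0$ and $\rho=\lfloor c\sqrt n\rfloor$ with fixed $c>0$,
\[
\lim_{n\to\infty}\frac{t^*(n,\rho)}{\sqrt n}=
\begin{cases}
3/c&\text{if }c^2\le3/2,\\[2pt]
\frac12\bigl(\sqrt{9c^2+60}-3c\bigr)&\text{if }c^2\ge3/2.
\end{cases}
\]

\section{Encoding \& Decoding}\label{sec:dec}

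It was asked in \cite{iko} whether optimal designs with $\rho=n^\alpha$ and $\alpha<1/2$ can be given explicitly. A subcode of the Kautz--Singleton code already does this, and it is exactly optimal.

\begin{theorem}\label{thm:explicit}
Suppose that $q=n/\rho$ is an integer and $\rho\ge w_1/(\nu+1)$. Suppose also that either $q$ is a prime with $q\ge\max\{\rho,w_1\}$, or $q>(\rho-1)(w_1-1)$. Then $t^*(n,\rho)=w_1q$. There is an optimal matrix whose entries can be computed in time $\mathrm{poly}(\log n,\log t)$. It can be decoded from $\lfloor\nu/2\rfloor$ errors in time $O(t)+\mathrm{poly}(d,\nu,\log n)$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:iko}. For the construction, index the items by pairs $(a,b)$ with $a\in\mathbb Z_q$ and $0\le b<\rho$. Put this item in the tests $(y,\ a+by\bmod q)$ for $0\le y<w_1$. Every test contains exactly $\rho$ items.

If $(a,b)$ and $(a',b')$ share two tests, then $(b-b')(y-y')\equiv0\pmod q$ for some $y\ne y'$. Either hypothesis on $q$ forces $b=b'$, and then $a=a'$. So Lemma~\ref{lem:overlap} applies. The item in two given tests, if there is one, is found by a division modulo $q$ in the first case and by an integer division in the second.

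With at most $e=\lfloor\nu/2\rfloor$ errors there are at most $dw_1+e$ positive tests, and each defective lies in at least two of them. List the positive tests and compute the item determined by each pair. Keep those candidates that have at most $e$ negative tests.
\end{proof}

For fixed $d,\nu$ and $l$, the design for the windows is also efficient once the prime $p$ is given. We may let $v$ grow so slowly that largest packings $\mathcal P$ and $\mathcal P'$ can be found by exhaustive search in time $\mathrm{poly}(\log n)$. Each defective lies in at least $w_{l-1}-e\ge l$ positive tests, and these determine its polynomial. A decoder can therefore interpolate through every $l$-set of positive tests with distinct first coordinates, and check the blocks on each resulting graph. This takes time $O(t)+\mathrm{poly}(\log n)$.

\section{Low-Energy Massive Random Access}\label{sec:access}

In the model of \cite{iko}, each of $n$ devices has a binary signature of length $t$, and at most $d$ devices are active in a frame. Active devices send a pulse in the slots marked by their signatures. The receiver detects which slots contain energy, and a disjunct matrix lets it identify the active devices.

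A bound on the maximum column weight limits the energy of every transmission. Battery life depends instead on the energy spent over many frames. Suppose that the assignment of columns to devices is shifted cyclically in each frame, on a schedule known to the receiver. Identification remains free of error. If the activity of a device is independent of the schedule, its mean energy per transmission is the average column weight. Corollary~\ref{cor:tests} then gives the shortest frame that a disjunct matrix allows for a given energy budget.

Averaging gives a real gain. Fix an even $d$, let $\nu=0$, and allow $3d/2+1$ pulses. Suppose first that all signatures have this weight. The Erd\H{o}s--Gallai theorem \cite{eg} shows that the denominator in \eqref{eq:ff} is $\binom{d+1}2$. The frame length is therefore $(1+o(1))\sqrt{d(d+1)n}$, the same as for $d+1$ pulses, so the extra energy brings no first-order gain. Now give about half of the devices $d+1$ pulses and the others $2d+1$. By Corollary~\ref{cor:tests} with $l=1$ and $x=1/2$, the frame length falls to $(1+o(1))\sqrt{d(d+1)n/2}$, and this is optimal.

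\section{Conclusion \& Discussion}\label{sec:concl}

We have found the first-order optimum for sparse disjunct matrices under a constraint on average column weight or on row weight. In both problems only the weights $ld+\nu+1$ are needed, and the lower bounds come from Theorem~\ref{thm:lym}.

Several questions remain. First, Theorem~\ref{thm:lym} applies once $t/w$ exceeds a constant multiple of $d$, where $w$ is the column weight. Our constructions need $t/w$ to be much larger than $\min\{w,d^2\}$. We do not know whether \eqref{eq:line} is asymptotically attained between these limits. The classical problem lies at the lower end of that range. Second, we do not know whether the formula for the windows in Theorem~\ref{thm:rows} remains valid when $q$ is between $d^2$ and $d^3$. Finally, as in \cite{iko}, our results concern disjunct matrices. A more general decoder can use the larger class of union-free designs, whose constant-weight case is studied in \cite{lsz}. It would be interesting to find the analogue of Theorem~\ref{thm:lym} for that class.

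\appendix

\subsection{Proof of Lemma~\ref{lem:pack}}

For constant $u$ this is R\"odl's theorem \cite{rodl}: for fixed $u\ge k$ and $v\to\infty$, there is a $(v,u,k)$-packing with $(1-o(1))\binom vk/\binom uk$ blocks.

For $u\to\infty$ we use Reed--Solomon codes, as in \cite{ks,kuz}. Choose a prime $p\le v/u$ with $p=(1-o(1))v/u$. Eventually $p\ge u$. Take the graphs, over $u$ fixed points of $\F_p$, of the polynomials of degree less than $k$. They form a $(up,u,k)$-packing with
\[
p^k=(1-o(1))\Bigl(\frac vu\Bigr)^k=(1-o(1))\frac{\binom vk}{\binom uk}
\]
blocks.

\subsection{Proof of Lemma~\ref{lem:code}}

It suffices to find a linear code over $\F_Q$ with the following properties. It has length $h=w_a=(1+o(1))w_l$ for some $a$, has dimension at least $l+1$, and contains the constant vectors. Moreover, distinct codewords agree in at most $a$ positions.

Given such a code, list its words one coset of the constant vectors at a time, and keep the first $n$. Replace a word $z$ by the column $\{(i,z_i):i\in[h]\}$. Lemma~\ref{lem:overlap} shows that the matrix is disjunct. Each coset meets each row exactly once, so the row weights are at most $\lceil n/Q\rceil$.

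If $Q\ge w_l$, use the Reed--Solomon code of length $w_l$ and dimension $l+1$, with $a=l$.

Otherwise $Q<w_l$. The hypothesis then gives $Q/d^2\to\infty$, and hence $w_l/d\to\infty$. Write $Q=p^2$. We use the following fact about modular curves \cite{tvz}. For every prime $R\ge5$ different from $p$, the reduction of $X_0(R)$ is a smooth projective geometrically irreducible curve over $\F_{p^2}$. It has genus $g\le(R+1)/12$ and at least $(p-1)(R+1)/12$ rational points.

Put $y=\max\{5,\ 12(2w_l+1)/(p-1)\}$. By Bertrand's postulate, $(y,4y]$ contains two primes, so we can choose $R\ne p$ there. The curve has at least $2w_l+1$ rational points, and
\[
g\le2+\frac{4(2w_l+1)}{p-1}.
\]
Since $d/p\to0$ and $d/w_l\to0$, we have $dg=o(w_l)$. Let $a=l+g$, so that $h=w_a=w_l+dg\le2w_l$ eventually.

Fix a rational point $P$. By the Riemann--Roch theorem, the functions with no pole outside $P$ and a pole of order at most $a$ at $P$ form a space of dimension at least $l+1$. This space contains the constants, and each of its nonzero members has at most $a<h$ zeros. Evaluating it at $h$ rational points other than $P$ gives the required code.

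\end{document}
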